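\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\V}[1]{\mathcal V^{({#1})}}
\newcommand{\R}[1]{\mathcal R^{({#1})}}
\newcommand{\LL}[2]{\mathcal L_{#1}^{(#2)}}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\WW}{\mathbb W}
\newcommand{\g}{\mathfrak g}
\newcommand{\hg}{\widehat{\mathfrak g}}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\varepsilon}
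\newcommand{\KL}{\mathrm{KL}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The vertex algebras $\R{p}$ and $\V{p}$ for the classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adamovi\'c, Creutzig, Genra and Yang decomposed the extension $\V{p}$ of affine $\fsl_2$ at level $-2+1/p$ under a hidden action of $SL_2$, and they identified its relative $\R{p}$ with a $\cW$-algebra of hook type. We show that these are the two smallest cases of one theorem. For $G_n=GL_n$, $SO_n$ or $Sp_n$ and $m<n$, subject to parity conditions, we construct a simple vertex superalgebra $\R{p}_{n,m}$ on which $G_{n-m}$ acts, and we decompose it. The invariant subalgebra is the simple $\cW$-algebra of the partition $(q^m,1^n)$, $q=p(n-m)-1$, at shifted level $m+1/p$. This $\cW$-algebra branches to its affine subalgebra like the ring of functions on the Stiefel variety $G_n/G_{n-m}$. In type $A$ with $m\geq 2$, no other $q$ makes the corresponding conformal embedding completely reducible.

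The main tool is an equivalence between vertex superalgebras with an action of a reductive group and vertex superalgebras with an affine subalgebra at shifted level $\pm 1/p$.
\end{abstract}

\maketitle

\section{Introduction}

The algebras $\V{p}$ and $\R{p}$ of \cite{A} are infinite extensions of the affine vertex algebras of $\fsl_2$ and $\fgl_2$ at level $-2+\frac1p$. Two theorems of \cite{ACGY} describe their structure. By the first, $SL_2$ acts on $\V{p}$ by automorphisms and $\V{p}=\bigoplus_{j\geq0}\rho_j\otimes\LL{j}{p}$, where $\LL{j}{p}$ is the simple affine module whose top is the $SL_2$-module $\rho_j$. By the second, $\R{p}$ is the simple $\cW$-algebra of $\fsl_{p+1}$ for the partition $(p-1,1,1)$ at a boundary admissible level. We prove a statement that contains both, for the three families of classical groups in every rank. The invariants of the hidden group then form a simple $\cW$-algebra, in general at a non-admissible level.

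\subsection{The $\V{p}$-algebra of a reductive group}

Let $G$ be a connected complex reductive group with weight lattice $\Lambda$ and simple modules $\rho_\lambda$, $\lambda\in\Lambda^+$. An \emph{integral form} is a nondegenerate Weyl invariant symmetric form $b=\la\cdot,\cdot\ra\colon\Lambda\times\Lambda\to\Z$ for which all roots have even norm. Its dual extends to an invariant form on $\g$. We take this as the \emph{shifted level}, that is, the level plus half the Killing form. Let $\cL_\lambda=\cL_\lambda^b$ be the Weyl module with top $\rho_\lambda$, so that $\cL_0$ is the universal affine vertex algebra. Let $\KL_b$ be the category of $\hg$-modules of this level that are unions of finite-dimensional $\hg_{\geq0}$-submodules on which $\g$ integrates to $G$ and $\hg_{>0}$ acts nilpotently.

An \emph{extension} of $\cL_0$ is a vertex superalgebra together with a homomorphism from $\cL_0$ that makes it an object of $\KL_b$. It is \emph{conformal} if its translation operator is the Sugawara operator $L(-1)$.

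\begin{theorem}\label{thm:A} \textup{(Theorems \ref{thm:pos}, \ref{thm:equiv} and \ref{thm:neg})}
Let $(G,b)$ be a product of groups with positive or negative definite integral forms.
\begin{enumerate}
\item The module $\cV^b=\bigoplus_{\lambda\in\Lambda^+}\rho_\lambda\otimes\cL_\lambda$ has the structure of a simple conformal extension of $\cL_0$ on which $G$ acts by automorphisms.
\item The functor $B\mapsto(\cV^b\otimes B)^G$ is an equivalence from vertex superalgebras with a rational $G$-action to extensions of $\cL_0$.
\end{enumerate}
\end{theorem}

For positive $b$ these algebras were predicted in \cite[Conjecture 1.2]{CG}. Our construction of them is a variant of that of Feigin and Tipunin \cite{FT,Su}, whose affine version was carried out for $\fsl_2$ in \cite{CNS}. Algebras with negative $b$ enter the conjectures of \cite{CDS}. We obtain them from (2) and chiral differential operators. Part (2) is in the spirit of McRae's theorem on orbifolds \cite{M}, which \cite{ACGY} uses for $\fsl_2$, but it needs no vertex tensor categories.

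\subsection{The $\R{p}_{n,m}$-algebras}

Let $G_n$ be $GL_n$, $SO_n$ or $Sp_n$, acting on $\C^n$, and put $\ep=0,1,-1$ accordingly. Levels refer to the form $(X|Y)=\tr(XY)$ for $GL$ and $\frac12\tr(XY)$ otherwise, so that the standard weights are orthonormal. For $Sp$ this is half of the usual form. If $b=p(\cdot|\cdot)$, the shifted level is $\frac1p$, and we write $\V{p}(G_n)$ and $\LL{\lambda}{p}$.

Fix $n\geq2$, $0\leq m<n$ and $p\geq 1$, and set
\begin{equation}\label{eq:par}
d=n-m,\qquad q=pd-1,\qquad N=qm+n,\qquad k+N-2\ep=m+\tfrac1p.
\end{equation}
For $Sp$ the numbers $n,m$ are even. For $SO$ we require $p$ to be even unless both $n$ and $m$ are. If $m>0$ we require $q\geq1$. Let $f\in\g_N$ be nilpotent with partition $(q^m,1^n)$. We write $\cW^k(\g_N,f)$ for the universal $\cW$-algebra and $\cW_k(\g_N,f)$ for its simple quotient. For $\fgl_N$ these are the algebras of $\fsl_N$ times a rank one Heisenberg algebra $M(1)$. Using $G_m\times G_d\subset G_n$, define
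\[
\R{p}_{n,m}=\bigl(\V{p}(G_n)\otimes\V{-p}(G_m)\bigr)^{G_m}.
\]
The following is our main result.

\begin{theorem}\label{thm:B} \textup{(Theorems \ref{thm:dec}, \ref{thm:W} and Corollary \ref{cor:unique})}
\begin{enumerate}
\item $\R{p}_{n,m}$ is simple, $G_d$ acts on it by automorphisms, and
\[
\R{p}_{n,m}=\bigoplus_\nu\rho_\nu\otimes\cM_\nu,\qquad
\cM_\nu=\bigoplus_{\lambda,\mu}\Hom_{G_m\times G_d}(\rho_\mu^*\otimes\rho_\nu,\rho_\lambda)\otimes\LL{\lambda}{p}\otimes\LL{\mu}{-p}.
\]
Here $\lambda,\mu,\nu$ run over the dominant weights of $G_n,G_m,G_d$. The $\cM_\nu$ are simple and pairwise non-isomorphic $\cM_0$-modules.
\item $\cM_0\cong\cW_k(\g_N,f)$ as vertex algebras. The maximal ideal of $\cW^k(\g_N,f)$ is generated by the difference between its conformal vector and the Sugawara vector of $\g_n\oplus\g_m$.
\item A simple conformal extension of $\LL{0}{p}\otimes\LL{0}{-p}$ that is isomorphic to $\cM_0$ as a module is isomorphic to it as a vertex algebra.
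\end{enumerate}
\end{theorem}

For $GL$ and $(n,m)=(2,0)$, the algebra is the sum over $j\in\Z$ of the $(j\bmod 2)$-part of $\V{p}$ times a Fock module of charge $j$, and (1) is \cite[Theorem 1]{ACGY}. For $(n,m)=(2,1)$ we have $\cM_0=\R{p}\otimes M(1)$, and (2) is \cite[Theorem 2(1)]{ACGY}.

\subsection{$\cW$-algebras and conformal embeddings}

For $GL$ and $m=n-1$ the level is boundary admissible and the branching rule is that of Gelfand and Tsetlin:
\[
\cW_{-N+N/p}\bigl(\fgl_N,f\bigr)\cong
\bigoplus_{\substack{\lambda_1\geq\mu_1\geq\lambda_2\geq\dots\geq\mu_{n-1}\geq\lambda_n\\ \sum\lambda_i=\sum\mu_i}}\LL{\lambda}{p}\otimes\LL{\mu^*}{-p},\qquad N=p(n-1)+1 .
\]
For $q=1$ the $\cW$-algebra is a simple affine vertex algebra, and Theorem \ref{thm:B} decomposes conformal embeddings of the kind studied in \cite{AKMPP}.

The closest earlier work is by Adamovi\'c, M\"oseneder Frajria and Papi, on type $A$ with $m=1$. In \cite{AMP1} they showed that the embedding is conformal at $k=-N+\frac N{q+1}$ for every $q$. They decomposed it when $d\nmid q+1$, provided that the level is not collapsing. The recent paper \cite{AMP2} treats the collapsing question for hooks by parabolic induction and gives the module decomposition when $d\mid q+1$. We use the conformality criterion of \cite{AMP1} and its way of eliminating strong generators, and we also use parabolic induction. Conformal levels for further partitions are studied in \cite{AACLMP}. Theorem \ref{thm:B} passes from $m=1$ in type $A$ to all $m<n$ in all classical types, and it determines the algebra structure as well as the module structure.

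In contrast with the hook case, the divisibility in \eqref{eq:par} cannot be dropped once $m\geq2$.

\begin{theorem}\label{thm:C} \textup{(Section \ref{sec:sharp})}
Let $n>m\geq2$, $q\geq1$, $N=qm+n$ and $k=-N+\frac N{q+1}$, and let $f$ have partition $(q^m,1^n)$. The affine subalgebra of $\cW_k(\fsl_N,f)$ is conformally embedded. The algebra $\cW_k(\fsl_N,f)$ is completely reducible over it if and only if $n-m$ divides $q+1$.
\end{theorem}

\subsection{Vertex algebras for $S$-duality}

Take $GL$ and $m=1$ in Theorem \ref{thm:B}(2) and pass to Heisenberg cosets. The coset of the simple hook type $\cW$-algebra of $\fsl_{(p+1)(n-1)}$ at shifted level $\frac{p+1}p$ is then the $(GL_1\times GL_{n-1})$-orbifold of $\V{p}(PGL_n)$. In particular $\V{p}(PGL_n)$ is an extension of this coset. This is the relation proposed in \cite[Conjecture 1.6]{CG}, if the large level limit there is taken in the form of \cite[Conjecture 1.2]{CG}.

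\subsection{Outlook}

We do not prove a converse like Theorem \ref{thm:C} for $SO$ and $Sp$. Nor do we treat the quantum Hamiltonian reductions of $\R{p}_{n,m}$, which would generalize the algebras $\mathcal A^{(p)}$ and $\mathcal B^{(p)}$ of \cite{ACGY}.

\subsection{Organization of this work}

Section \ref{sec:KL} shows that $\KL_b$ is semisimple, and Section \ref{sec:V} proves Theorem \ref{thm:A}. In Section \ref{sec:W} we compute the levels, the central charge and the leading operator products of the $\cW$-algebras. Section \ref{sec:R} proves Theorems \ref{thm:B} and \ref{thm:C}. Koszul signs are suppressed throughout.

\section{The category $\KL_b$}\label{sec:KL}

For a root $\alpha$ put $p_\alpha=\frac12\la\alpha,\alpha\ra$. This is a nonzero integer, and $\la\lambda,\alpha\ra=p_\alpha\lambda(\alpha^\vee)$. The top of $\cL_\lambda$ has conformal weight $h_\lambda=\frac12\la\lambda,\lambda+2\varrho\ra$, where $\varrho$ is the Weyl vector.

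\begin{prop}\label{prop:ss}
The $\cL_\lambda$ are simple, and every object of $\KL_b$ is a direct sum of them.
\end{prop}

\begin{proof}
For simplicity of $\cL_\lambda$ we may assume that $\g$ is simple. We use the determinant method of \cite{KK,GK}. Let the shifted level be $\kappa(\cdot|\cdot)$ with $\kappa$ variable. Graded by depth, the Weyl module has character $\chi_\lambda\Pi$, where $\chi_\lambda$ is given by Weyl's formula and $\Pi=\prod_{r\geq1}\det(1-s^r\,|\,\g)^{-1}$.

The contravariant pairing of two PBW monomials has degree in $\kappa$ at most the smaller of their lengths. On monomials of a fixed length its top coefficient is nondegenerate. So the determinant on a weight space has degree equal to the sum of the lengths of the basis monomials. The generating function of these degrees is
\begin{equation}\label{eq:deg}
\Pi\sum_{r,l\geq1}s^{rl}\Bigl(\operatorname{rk}\g\cdot\chi_\lambda+\sum_\alpha\chi_{\lambda+l\alpha}\Bigr).
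\end{equation}
It equals $\sum_{\kappa\in\C}J_\kappa$, where $J_\kappa$ is the sum of the characters of the proper terms of the Jantzen filtration at $\kappa$. By the Casimir operator, $J_\kappa$ involves $s^j\chi_\mu\Pi$ only if $j\geq1$ and $|\mu+\varrho|^2-|\lambda+\varrho|^2=2\kappa j$. Each pair $(j,\mu)$ therefore belongs to one $\kappa$ only. Hence $J_\kappa$ consists of the terms of \eqref{eq:deg} that satisfy this equation.

At our level the equation reads $r=p_\alpha(a+l)$ with $a=(\lambda+\varrho)(\alpha^\vee)$. Collecting $\alpha$ and $-\alpha$ gives
\[
J_\kappa=\Pi\sum_{\alpha>0}\ \sum_{l\in\Z,\ p_\alpha l(l+a)>0}s^{p_\alpha l(l+a)}\chi_{\lambda+l\alpha}.
\]
The involution $l\mapsto-a-l$ fixes the exponent and changes the sign of $\chi_{\lambda+l\alpha}$. So $J_\kappa=0$ and $\cL_\lambda$ is simple.

A finitely generated object is a quotient of a module with a finite Weyl filtration, so it has finite length. Consider $0\to\cL_\mu\to X\to\cL_\lambda\to0$. If $h_\lambda-h_\mu\notin\Z_{>0}$, then $\hg_{>0}$ kills the generalized $h_\lambda$-eigenspace of $L(0)$. The top of $\cL_\lambda$ then lifts and the sequence splits. In the other case the same argument splits the contragredient sequence.
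\end{proof}

We also need a form of a lemma of Dong and Mason \cite{DM}.

\begin{lem}\label{lem:inj}
Let $A$ be a simple conformal vertex superalgebra of countable dimension. Then the maps $a\otimes a'\mapsto Y(a,z)a'$ and $a\otimes a'\otimes a''\mapsto Y(a,z)Y(a',w)a''$ are injective.
\end{lem}

\begin{proof}
By locality, the kernel of the first map is stable under $A$ acting on the second factor. Since $A$ is a simple $A$-module with endomorphism ring $\C$, the kernel has the form $A'\otimes A$. Taking $a'=\mathbf 1$ gives $A'=0$. For the second map apply this twice.
\end{proof}

\section{The $\cV^b$-algebra}\label{sec:V}

\subsection{Positive definite forms}

Let $b$ be positive definite. Let $\mathcal S$ be the $\beta\gamma$-system of rank $\dim\fn$, where $\fn$ is spanned by the positive root vectors. Let $\pi_\nu$ be the Fock module with highest weight vector $e^\nu$, and put $\WW_\nu=\mathcal S\otimes\pi_\nu$. With the lattice vertex superalgebra $V_\Lambda$ we form the simple algebra
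\[
F=\mathcal S\otimes V_\Lambda=\bigoplus_{\nu\in\Lambda}\WW_\nu .
\]
We use the following facts on the Wakimoto realization \cite[Chapters 6 and 7]{F}.
\begin{itemize}
\item There is a conformal homomorphism $\cL_0\to\WW_0$. Each $\WW_\nu$ has the character of a Verma module. Its lowest conformal weight is $h_\nu$, and its top is the dual Verma module of $\g$ with highest weight vector $e^\nu$.
\item The right action of $\fn$ embeds the level zero affine vertex algebra $V(\fn)$ in $\mathcal S$, with generators of conformal weight one. The zero modes $S_i$ of the vectors $s_i=e_i\otimes e^{-\alpha_i}\in V(\fn)\otimes V_\Lambda$ annihilate $\cL_0$.
\end{itemize}
The $S_i$ are thus even derivations of $F$ that commute with $\hg$. Let $\fb_-$ be the negative Borel subalgebra of a second copy of $\g$.

\begin{lem}\label{lem:borel}
Let $f_i\in\fb_-$ act by $S_i$, and let the Cartan subalgebra act on $\WW_\nu$ by $\nu$. This defines an action of $\fb_-$ on $F$. For $\lambda\in\Lambda^+$ we have $U(\fb_-)e^\lambda\cong\rho_\lambda$.
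\end{lem}

\begin{proof}
Let $i\neq j$, $r=1-\alpha_j(\alpha_i^\vee)$ and $\beta=\alpha_j+r\alpha_i$. The vector $S_i^rs_j$ lies in $V(\fn)\otimes\pi_{-\beta}$ and has conformal weight one. We have $h_{-\beta}=0$, because $\varrho-\beta$ is Weyl conjugate to $\varrho$. As $\beta$ is neither zero nor a root, vectors of degree $\beta$ in $V(\fn)$ have conformal weight at least two. So $S_i^rs_j=0$, and its zero mode gives the Serre relation.

Similarly, for $r=\lambda(\alpha_i^\vee)+1$ we have $h_{\lambda-r\alpha_i}=h_\lambda$, which forces $S_i^re^\lambda=0$. Hence $U(\fb_-)e^\lambda$ is a quotient of $\rho_\lambda$. It remains to show that the lowest weight vector survives.

The vertex algebra homomorphism $V(\fn)\to\C$ with $e_i\mapsto1$ turns $S_i$ into the operator $Q_i=e^{-\alpha_i}_{(0)}$ on $V_\Lambda$. The lowest weight vector is reached through extremal vectors. It therefore suffices to prove the following: if $0\neq u\in\pi_\nu$ is a word in the $Q_j$ applied to $e^\lambda$, and $a=\nu(\alpha_i^\vee)>0$, then $Q_i^au\neq0$.

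Put $\gamma=-\alpha_i$ and $p=p_{\alpha_i}$, and split off the Fock space orthogonal to $\gamma$. If $p=1$, then $V_{\Z\gamma/2}$ is a sum of finite-dimensional $\fsl_2$-modules with $e=Q_i$ and $h=\gamma_{(0)}/p$. If $p\geq2$, the same holds for the doublet algebra, which is the kernel of $\widetilde Q=e^{-\gamma/p}_{(0)}$ on $V_{\Z\gamma/2}$; see \cite{AdM} and \cite[Section 3]{ACGY}. Since $u$ has $h$-weight $-a$, we only need $\widetilde Qu=0$ for $p\geq 2$.

We have $\widetilde Qe^\lambda=0$ because $\la\lambda,-\gamma/p\ra=\lambda(\alpha_i^\vee)\geq0$. For $j\neq i$ the operators $\widetilde Q$ and $Q_j$ commute up to sign, because $\la-\alpha_j,-\gamma/p\ra\in\Z_{\geq0}$. Finally $[Q_i,\widetilde Q]$ is the zero mode of $\gamma_{(-1)}e^{(1-1/p)\gamma}$, which is a total derivative. So $\widetilde Qu=0$.
\end{proof}

\begin{lem}\label{lem:upper}
$\dim\Hom_{\hg}(\cL_\lambda,\WW_\nu)$ is at most the multiplicity of the weight $\nu$ in $\rho_\lambda$.
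\end{lem}

\begin{proof}
For generic $\xi$, the modules $\WW_\xi$ and $\WW_{\xi+\nu}$ are simple Verma modules \cite{KK}. Let $\mathcal Y$ be the free field intertwining operator from $\WW_\nu\otimes\WW_\xi$ to $\WW_{\xi+\nu}$. It is injective in its first argument, since $\WW_\nu$ is simple over $\WW_0$.

To $\phi\colon\cL_\lambda\to\WW_\nu$ attach the functional on $\rho_\lambda$ that sends $v$ to the coefficient of $e^{\xi+\nu}$ in $\mathcal Y(\phi v,1)e^\xi$. It is supported on the $\nu$-weight space. The relations $[a_{(r)},\mathcal Y(\phi v,z)]=z^r\mathcal Y(\phi(av),z)$, $a\in\g$, reduce every matrix coefficient of $\mathcal Y(\phi v,z)$ to this one. So the functional determines $\phi$.
\end{proof}

\begin{thm}\label{thm:pos}
Let $\cV^b\subset F$ be the subalgebra of vectors that are finite under the zero modes $\g\subset\hg$. Then $\cV^b$ has the properties stated in Theorem \ref{thm:A}(1).
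\end{thm}

\begin{proof}
The algebra $\cV^b$ is an object of $\KL_b$. The space $U(\fb_-)e^\lambda$ consists of highest weight vectors of copies of $\cL_\lambda$. Proposition \ref{prop:ss} and Lemmas \ref{lem:borel} and \ref{lem:upper} give $\cV^b=\bigoplus\rho_\lambda\otimes\cL_\lambda$ as a module over $\fb_-\oplus\hg$. So the action of $\fb_-$ extends to $G$. A $\fb_-$-linear map between rational $G$-modules is $G$-linear. Applying this to the products $\cV^b\otimes\cV^b\to\cV^b$ shows that $G$ acts by automorphisms.

A proper ideal has no summand $\cL_0$. The sum $I$ of all proper ideals is therefore proper, and it is $G$-stable. If $I\neq0$, it contains some $\rho_\lambda\otimes\cL_\lambda$, so $I\otimes\cV^b$ contains a nonzero $G$-invariant tensor. By Lemma \ref{lem:inj} for $F$, this tensor has a nonzero product, which lies in $I\cap\cL_0$. This is a contradiction.
\end{proof}

\subsection{From $G$-actions to affine subalgebras}

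In this subsection $b$ is any integral form and $\cV$ is any algebra as in Theorem \ref{thm:A}(1). For a rational $G$-module $B$ put $\Phi(B)=(\cV\otimes B)^G$. Then $\Phi(\rho_\lambda^*)=\cL_\lambda$, so $\Phi$ is an equivalence onto $\KL_b$.

\begin{lem}\label{lem:int}
Let $I(z)\colon\Phi(B_1)\otimes\Phi(B_2)\to\Phi(B_3)((z))$ be a linear map that satisfies the Jacobi identity with the currents of $\g$. Then $I(z)=Y_{\cV}(z)\otimes y(z)$ for a unique $G$-map $y(z)\colon B_1\otimes B_2\to B_3((z))$.
\end{lem}

\begin{proof}
We may take $B_1=\rho_\lambda^*$ and $B_2=\rho_\mu^*$. Restrict $I$ to $\rho_\lambda\otimes\rho_\mu$ and project to the tops of the summands of $\Phi(B_3)$. This top component is $\g$-linear. If it vanishes, the Jacobi identity shows that all coefficients of $I$ project to zero on the tops. They span a submodule, so $I=0$.

Only finitely many isotypic components of $B_3$ can thus contribute. It suffices to show that the top component of $Y_{\cV}\otimes y$ defines a bijection
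\[
\Hom_G(\rho_\lambda^*\otimes\rho_\mu^*,\rho_\nu^*)\longrightarrow z^{h_\nu-h_\lambda-h_\mu}\Hom_G(\rho_\lambda\otimes\rho_\mu,\rho_\nu).
\]
This map is injective by Lemma \ref{lem:inj}, and the two dimensions agree.
\end{proof}

\begin{thm}\label{thm:equiv}
$\Phi$ is an equivalence from vertex superalgebras with a rational $G$-action to extensions of $\cL_0$. It matches $G$-stable ideals with ideals, and $G$-stable subalgebras with subalgebras containing $\cL_0$. The extension $\Phi(B)$ is conformal if and only if the translation operator of $B$ is zero, that is, $B$ is a supercommutative algebra.
\end{thm}

\begin{proof}
Write an extension as $A=\Phi(B)$. By Lemma \ref{lem:int}, $Y_A=Y_{\cV}\otimes Y_B$ for a unique $G$-map $Y_B$. The vacuum of $A$ is $\mathbf1\otimes\mathbf1_B$ with $\mathbf 1_B\in B^G$. The operator $T_A-L(-1)$ commutes with $\hg$, so it equals $1\otimes T_B$. The vacuum axioms of $A$ and $\cV$ give $Y_B(\mathbf1_B,z)=\mathrm{id}$ and $Y_B(c,z)\mathbf1_B=e^{zT_B}c$.

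The Jacobi identity for $B$ says that
\begin{gather*}
Y_B(c,z)Y_B(c',w)c'',\qquad Y_B(c',w)Y_B(c,z)c'',\qquad Y_B(Y_B(c,z-w)c',w)c''
\end{gather*}
are expansions of one element of $B[[z,w]][z^{-1},w^{-1},(z-w)^{-1}]$; see \cite[Chapter 3]{FB}. Choose simple submodules $\rho_\lambda^*,\rho_\mu^*,\rho_\nu^*$ of $B$, with bases $c_i,c'_j,c''_l$ and dual bases $u_i,u'_j,u''_l$. Take homogeneous $x\in\cL_\lambda$, $x'\in\cL_\mu$, $x''\in\cL_\nu$ and a homogeneous functional $\xi$ on $\cV$. The functions
\[
F_{ijl}=\xi\bigl(Y(u_i\otimes x,z)Y(u'_j\otimes x',w)(u''_l\otimes x'')\bigr)
\]
lie in $R=\C[z^{\pm1},w^{\pm1},(z-w)^{-1}]$.

Let $x,x',x'',\xi$ vary. The $R$-span of the vectors $(F_{ijl})_{ijl}$ is stable under $\partial_z$ and $\partial_w$, since we may replace $x$ or $x'$ by its image under $L(-1)$. As $R$ is a simple module over differential operators with endomorphism ring $\C$, this span is $R\otimes U$ for a space $U$ of constant vectors. By Lemma \ref{lem:inj} no nonzero linear form vanishes on $U$. So every coordinate vector is an $R$-linear combination of vectors $(F_{ijl})$.

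Now form the three products in $A$ of
\[
\sum u_i\otimes x\otimes c_i,\qquad\sum u'_j\otimes x'\otimes c'_j,\qquad\sum u''_l\otimes x''\otimes c''_l,
\]
and apply $\xi\otimes1$. The Jacobi identities of $A$ and $\cV$ show that the required property holds for the sum over $i,j,l$ of $F_{ijl}$ times the three series of $(c_i,c'_j,c''_l)$. Taking $R$-linear combinations gives it for each triple. So $B$ is a vertex superalgebra.

The claims on homomorphisms, ideals and subalgebras follow from the uniqueness in Lemma \ref{lem:int}. The last claim follows from $T_A=L(-1)+1\otimes T_B$.
\end{proof}

\subsection{Negative definite forms}

\begin{thm}\label{thm:neg}
If $b$ is positive definite, then Theorem \ref{thm:A}(1) holds for $-b$.
\end{thm}

\begin{proof}
Let $\mathcal D$ be the algebra of chiral differential operators on $G$ \cite{AG}. It is $\Z_{\geq0}$-graded with $\mathcal D_0=\cO(G)$. It has commuting left and right currents of opposite shifted levels, which we choose to be those of $b$ and $-b$. For the left currents it is induced from the $\hg_{\geq0}$-module of functions on the arc group of $G$, and the right $\hg_{\geq0}$ acts on these functions by translation.

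The space of right $\hg_{\geq0}$-maps from $\rho_\lambda$ to $\mathcal D$ is therefore the Weyl module with top $\rho_\lambda^*$. Proposition \ref{prop:ss} gives $\mathcal D=\bigoplus\cL^b_{\lambda^*}\otimes\cL^{-b}_\lambda$, and the tops add up to $\cO(G)$. A nonzero ideal contains one of these tops. Its functions have no common zero, so the ideal contains $\mathbf 1$. Thus $\mathcal D$ is simple.

By Theorem \ref{thm:equiv}, $\mathcal D=(\cV^b\otimes B)^G$ for a vertex superalgebra $B=\bigoplus\rho_\lambda\otimes\cL_\lambda^{-b}$ without nontrivial $G$-stable ideals. The sum of all proper ideals of $B$ is proper and $G$-stable, so $B$ is simple. The difference between $T_B$ and the Sugawara operator $L(-1)$ of $\cL_0^{-b}$ commutes with $G$ and the currents. It is thus a scalar on each summand. It also raises the grading inherited from $\mathcal D$, so it is zero. We put $\cV^{-b}=B$.
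\end{proof}

For a product of groups we take the tensor product of the algebras, which is again simple. This completes the proof of Theorem \ref{thm:A}. In all cases the summand $\rho_\lambda\otimes\cL_\lambda$ has parity $\la\lambda,\lambda\ra$ modulo $2$.

\section{$\cW$-algebras of the partition $(q^m,1^n)$}\label{sec:W}

In this section $n>m\geq1$ and $q\geq1$ are independent, with $q$ odd for $SO$ and $Sp$. We keep $d=n-m$ and $N=qm+n$. The level is arbitrary, and we put
\[
\kappa=k+N-2\ep,\qquad t=\kappa-m,\qquad K=G_n\times G_m,\qquad\cW=\cW^k(\g_N,f).
\]
On $\fgl_N$ we use the shifted level $\kappa\tr(XY)$.

\subsection{Generators, levels and central charge}

We read off the following from \cite{KRW,KW}, using the Dynkin grading. The algebra $\cW$ is freely generated by
\begin{itemize}
\item the currents of $\fk=\g_n\oplus\g_m$;
\item $G_n$-invariant fields of weights $2,\dots,q$;
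\item a space $E$ of weight $\frac{q+1}2$.
\end{itemize}
Here $E=\C^n\otimes\C^m$ for $SO$ and $Sp$. For $GL$ we have $E=E^+\oplus E^-$, with $E^+=\C^n\otimes(\C^m)^*$ and $E^-$ its dual. The group $\widetilde K$ acts on $\cW$, where $\widetilde K=O_n\times O_m$ for $SO$ and $\widetilde K=K$ otherwise. Its element $\sigma=(-1,1)$ is $-1$ on $E$ and fixes the other generators. So $E$ is the $\sigma$-odd space of lowest weight, and it consists of primary vectors.

For $SO$ and $Sp$ the Dynkin grading is even, and its degree zero part is $\g_{n+m}\oplus\fgl_m^{\oplus(q-1)/2}$. For $GL$ there is an even good grading whose degree zero part is $\fgl_{n+m}\oplus\fgl_m^{\oplus(q-1)}$ and contains $E^+$. It defines the same vertex algebra \cite{AKM}, with weights shifted by a multiple of the charge under the centre of $\fgl_n$.

For an even grading, the level of the currents is $\kappa(\cdot|\cdot)$ minus half the Killing form of the degree zero part \cite[Theorem 2.1]{KW}. Hence the shifted levels of $\g_n$ and $\g_m$ (of $\fsl_n$ and $\fsl_m$ for $GL$) are
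\begin{equation}\label{eq:levels}
t\qquad\text{and}\qquad qt-d,
\end{equation}
and the unshifted level of the second is $k_m=qt-n+2\ep$.

For $GL$ we also need the centre at $t=\frac d{q+1}$. On pairs $(X,Y)\in\fk$ with $\tr X+q\tr Y=0$ the same formula gives the shifted level
\[
t\tr X^2-t\tr Y^2-(q+1)(\tr Y)^2=t\bigl(\tr X^2-\tr Y^2-\tfrac1d(\tr X-\tr Y)^2\bigr).
\]
The right side does not change when a multiple of $(1,1)$ is added to $(X,Y)$. At this level we redefine the current of $(X,Y)$ to be the current of its traceless part plus $\sqrt{t/d}\,(\tr X-\tr Y)$ times a unit generator of $M(1)$. The zero modes stay the same, and the shifted level of $\fk$ becomes $t(\tr X^2-\tr Y^2)$.

Suppose that $\kappa\neq0$. Then $\cW$ has a conformal vector $\omega$, and its weight one vectors are primary. So it has an invariant bilinear form, whose radical is the maximal ideal $\mathcal I$; see \cite{Li,AMP1}. If the shifted level of $\fk$ is nondegenerate, let $\omega'$ be $\omega$ minus the Sugawara vector of $\fk$.

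\begin{lem}\label{lem:conf}
We have $\omega'\in\mathcal I$ if $t=\frac d{q+1}$. For $SO$ and $Sp$ with $q\geq3$ this also holds if $t=\frac n{q-1}$.
\end{lem}

\begin{proof}
We follow \cite{AMP1}. The $\widetilde K$-invariant vectors of weight two are spanned by $\omega'$ and vectors of the affine subalgebra. Indeed, for $q\geq2$ there is exactly one invariant generator of weight two, and for $q=1$ there is exactly one invariant quadratic in $E$. The vector $\omega'$ is invariant and orthogonal to the affine subalgebra. So it lies in $\mathcal I$ as soon as its central charge $c'$ vanishes.

Let $h$ belong to an $\fsl_2$-triple of $f$, and let $d_j$ be the dimension of the $j$-eigenspace of $\operatorname{ad}\frac h2$. The central charge of $\cW$ is $d_0-\frac12d_{1/2}-\frac{12}\kappa|\varrho-\kappa\frac h2|^2$ \cite{KRW}. Put $\eta=1+\ep^2$ and $\varphi(r)=r^3-3\ep r^2+(3\ep^2-1)r$. Then $12\eta|\varrho|^2=\varphi(N)$ and $12\eta|\frac h2|^2=mq(q^2-1)$. Summing over the positive roots gives
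\[
\eta\bigl(d_0-\tfrac12d_{1/2}+12\varrho(h)-\dim\fk\bigr)=2nm+(q-1)m^2+m(q^2-1)(2qm+3n-3\ep).
\]
Subtracting the Sugawara central charge, we obtain
\[
\eta c'=2nm+(q-1)m^2+m(q^2-1)(qm+3n-3\ep-qt)-\frac{\varphi(N)}{t+m}+\frac{\varphi(n)}t+\frac{\varphi(m)}{qt-d}.
\]
For $t=\frac d{q+1}$ we have $t+m=\frac N{q+1}$ and $qt-d=-t$. The three fractions add up to
\[
-(q+1)m\bigl((q^2-1)m+(2q-1)n-3\ep(q-1)\bigr).
\]
For $t=\frac n{q-1}$ we have $qt-d=t+m=\frac{N-m}{q-1}$, and they add up to
\[
-(q-1)m\bigl((q^2+q+1)m+(2q+1)n-3\ep(q+1)\bigr).
\]
In both cases this cancels the other terms.
\end{proof}

\subsection{The leading operator products}

Let $x\in E$ be a highest weight vector of $K$, taken in $E^+$ for $GL$. Let $y\in E$ have the opposite weight. Put $x^j=x_{(-1)}^j\mathbf1$ and
\[
y_{(q)}^j\,x^j=\Theta_j(t)\,\mathbf1 ,
\]
where $j\geq1$ for $GL$ and $j=1$ otherwise.

For $GL$, give $E^\pm$ the charge $\pm1$. The vectors of charge $\pm j$ have weight at least $j\frac{q+1}2$, with equality exactly on $S^j(E^\pm)$. So in all types $x^j$ can pair only with $y^j$, and
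\begin{equation}\label{eq:rad}
x^j\in\mathcal I\iff\Theta_j(t)=0 .
\end{equation}

\begin{prop}\label{prop:theta}
Up to nonzero factors independent of $t$,
\begin{align*}
\Theta_j(t)&=\prod_{l=0}^{j-1}\prod_{i=1}^q(it-n-l)&&\text{for }GL,\\
\Theta_1(t)&=\prod_{\substack{1\leq i\leq q\\ i\ \mathrm{odd}}}(it-n+2\ep)\prod_{\substack{1\leq i\leq q\\ i\ \mathrm{even}}}(it-n)&&\text{for }SO\text{ and }Sp.
\end{align*}
\end{prop}

\begin{proof}
We bound the degree and then exhibit enough zeros.

\emph{Step 1: $\Theta_j$ is a polynomial of degree at most $jq$.}
Write $\g=\g_N$ and use the even good grading. By \cite{KW}, $\cW$ is the algebra of degree zero cocycles of a complex defined over $\C[k]$. This complex is freely generated by currents $J^a$, $a\in\g_{\leq0}$, and by ghosts $\psi^\alpha$ indexed by the roots of $\g_{>0}$. Its differential is $D_0+D_1$, where $D_0$ and $D_1$ anticommute and square to zero. Here $D_0J^a=\sum\pm([f,a]|e_\alpha)\psi^\alpha$ and $D_0\psi^\alpha=0$. The element $D_1J^a$ is a combination of terms $\psi J$, $\partial\psi$ and $k\partial\psi$, and $D_1\psi^\alpha$ is quadratic in the ghosts.

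Let $F_r$ be spanned by the products of a power $k^e$ with a normally ordered monomial having at most $r-e$ factors $\partial^sJ^a$. Then
\[
(F_r)_{(i)}F_s\subset F_{r+s-1}\quad(i\geq0),\qquad D_1F_r\subset F_r,\qquad D_0F_r\subset F_{r-1}.
\]
On the associated graded algebra, $D_0$ is the Koszul differential of the surjection $\operatorname{ad}f\colon\g_{\leq0}\to\g_{<0}$. So a $D_0$-cocycle of ghost number one in $F_r$ lies in $D_0F_{r+1}$.

The generator attached to $a\in\g^f$ of degree $1-\Delta$ is $X_1+\dots+X_\Delta$, where $X_1=J^a$, the term $X_i$ has degree $i-\Delta$, and $D_0X_{i+1}=-D_1X_i$. We can thus take $X_i\in F_i$, and the generator lies in $F_\Delta$. We normalize $x$ and $y$ in this way. Their values of $\Delta$ add up to $q+1$, so $\Theta_j\mathbf1\in F_{jq}$.

\emph{Step 2: for fixed type, $q$ and $j$, $\Theta_j$ is a polynomial in $t$, $n$ and $m$.}
Write $\C^N=\C^n\oplus(\C^m\otimes\C^q)$. The generators of the complex form a fixed finite list of tensors with two indices, each running over $\C^n$, $\C^m$ or their duals. Their operator products and differentials are contractions of indices with coefficients in $\C[k,n,m]$. The Koszul homotopy comes from a splitting of $\operatorname{ad}f$, which involves only $\C^q$.

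The equation for $X_{i+1}$ is solved by taking the symbol, applying the homotopy, lifting to normally ordered monomials, subtracting and repeating. All of this takes place in the Brauer category, oriented for $GL$, with $n$ and $m$ as indeterminates. So the fields in $E$ and their products are given by the same contraction formulas for all $n,m$. A closed loop of indices contributes $\pm n$ or $\pm m$, which proves the claim.

In the next two steps let $m\geq4$, and let $n$ be large compared with $m,q,j$. Such pairs are Zariski dense, and for them the $jq$ asserted zeros are distinct and positive.

\emph{Step 3: the zeros with $i=q$, and for $SO$ and $Sp$ also with $i=q-1$.}
Consider $SO$ and $Sp$. If $qt=n-2\ep$, then $k_m=0$, so the currents of $\g_m$ lie in $\mathcal I$. They act nontrivially on $E$, so $x\in\mathcal I$. If $q\geq3$ and $(q-1)t=n$, then $\omega'\in\mathcal I$ by Lemma \ref{lem:conf}. The mode $\omega'_{(1)}$ acts on $x$ by
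\[
\frac{q+1}2-\frac{n-\ep}{2t}-\frac{m-\ep}{2(t+m)},
\]
which tends to $1$ as $n\to\infty$. So again $x\in\mathcal I$.

For $GL$, let $(e_\theta,h_\theta,f_\theta)$ be the triple of the highest root of $\fsl_m$, and put $y'=(e_\theta)_{(0)}y$. The vector $y'_{(q-1)}x^{l+1}$ has charge $l$, weight one above the minimum for this charge, and $h_\theta$-weight $l+2$. Monomials of this charge and weight have $l$ factors from $E^+$ and either one derivative or one current. Comparing $K$-weights gives
\[
y'_{(q-1)}x^{l+1}=c\,(e_\theta)_{(-1)}x^l,\qquad c\in\C .
\]
Applying $(f_\theta)_{(1)}$ yields $y_{(q)}x^{l+1}=c\,(k_m-l)\,x^l$. So $\Theta_j$ vanishes at $qt=n+l$ for $0\leq l<j$.

\emph{Step 4: the other zeros.}
We use parabolic induction \cite[Theorem A]{Ge}. If the simple roots outside a Levi subalgebra $\mathfrak l$ all have degree one, then $\cW$ embeds in the $\cW$-algebra of $\mathfrak l$ at the same shifted level, compatibly with the Miura maps. Let $1\leq i<q$, with $i$ odd for $SO$ and $Sp$. Take $\mathfrak l=\g_{n+im}\oplus\fgl_r$, where $r=(q-i)m$ for $GL$ and $r=(q-i)m/2$ otherwise. We obtain $\cW\to\cW'\otimes\cW''$, where $\cW'$ belongs to the partition $(i^m,1^n)$ and to the same $t$. Let $\mathcal I'$ be the maximal ideal of $\cW'$.

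For $GL$ the Miura image of $x$ is a single current, so $x$ maps to the corresponding vector of $\cW'$. For $SO$ and $Sp$ the image of $x$ is $\sigma$-odd, so it lies in the ideal generated by the space $E$ of $\cW'$. At the zeros that Step 3 provides for $\cW'$, the vector $x^j$ therefore maps into $\mathcal I'\otimes\cW''$. The preimage of this ideal is proper, so $\Theta_j$ vanishes there by \eqref{eq:rad}.

By Steps 1--4, $\Theta_j$ is the stated product times a polynomial in $n$ and $m$, identically in $t,n,m$. For each pair $(n,m)$ the algebra $\cW$ is simple at generic level \cite[Section 3]{CL}. So this factor is nonzero by \eqref{eq:rad}.
\end{proof}

\begin{cor}\label{cor:nonzero}
Under the assumptions of Theorem \ref{thm:B}, with $m\geq1$, we have $\Theta_1(\frac1p)\neq0$.
\end{cor}

\begin{proof}
For $1\leq i\leq q$ we have $\frac ip<d\leq n-1$. A zero could therefore only occur for $SO$, with $m=1$ and $i=p(n-2)$ odd. But $p$ is even when $m=1$.
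\end{proof}

\section{The $\R{p}_{n,m}$-algebra}\label{sec:R}

We return to the parameters \eqref{eq:par}. Put $\cV=\V{p}(G_n)\otimes\V{-p}(G_m)$, and let $\Phi$ be the corresponding functor for $K=G_n\times G_m$. Let $H\subset K$ be the product of the diagonal $G_m$ with $G_d\subset G_n$.

\subsection{The $G_d$-action}

\begin{thm}\label{thm:dec}
The algebras $\R{p}_{n,m}$ and $\cM_0=\cV^H$ are simple, and Theorem \ref{thm:B}(1) holds.
\end{thm}

\begin{proof}
Let $H'\subset K$ be reductive. Evaluation at the base point identifies the algebra $\Phi(\cO(K/H'))$ with $\cV^{H'}$. The variety $K/H'$ is affine and homogeneous, so its ring of functions has no nontrivial $K$-stable ideals. Thus $\cV^{H'}$ is simple by Theorem \ref{thm:equiv}.

The group $G_d$ commutes with $G_m$, so it acts on $\R{p}_{n,m}$. The formula for $\cM_\nu=\Hom_{G_d}(\rho_\nu,\R{p}_{n,m})$ follows from Theorem \ref{thm:A}(1). We have $\cM_\nu=\Phi(\Gamma_\nu)$, where $\Gamma_\nu$ is the space of sections of the homogeneous bundle on $K/H$ with fibre $\rho_\nu^*$. By Lemma \ref{lem:int}, submodules and homomorphisms over $\cM_0$ correspond to $K$-equivariant ones over $\cO(K/H)$. These correspond in turn to submodules and homomorphisms of the fibres as $H$-modules. The fibres are simple and pairwise non-isomorphic.
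\end{proof}

\subsection{Identification with the $\cW$-algebra}

For $m=0$, parts (2) and (3) of Theorem \ref{thm:B} follow from Proposition \ref{prop:ss}. So let $m\geq1$.

Write the points of $E$ as pairs $v\colon\C^m\to\C^n$, $w\colon\C^n\to\C^m$, where for $SO$ and $Sp$ the map $w$ is the adjoint of $v$. The equation $wv=1$ defines the Stiefel variety. It is a smooth scheme and, since $m<n$, a single $G_n$-orbit. As a $K$-variety it is $K/H$.

\begin{lem}\label{lem:stiefel}
Let $B$ be a commutative algebra with a rational $K$-action and $B^{G_n}=\C$. Let $\phi\colon\cO(E)\to B$ be an equivariant homomorphism that is nonzero on the $K$-invariant quadratic forms. Then its image is isomorphic to $\cO(K/H)$.
\end{lem}

\begin{proof}
The entries of $wv$ are $G_n$-invariant, so $\phi(wv)$ is a constant matrix. It commutes with $G_m$, and it is self-adjoint for $SO$ and $Sp$. Hence it is a scalar. The invariant quadratic forms are the multiples of $\tr(wv)$, so the scalar is nonzero. After rescaling $E$ it is $1$. Then $\phi$ factors through $\cO(K/H)$, which has no nontrivial $K$-stable ideals.
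\end{proof}

\begin{thm}\label{thm:W}
The quotient $A$ of $\cW^k(\g_N,f)$ by the ideal generated by $\omega'$ is isomorphic to $\cM_0$. In particular $A=\cW_k(\g_N,f)$.
\end{thm}

\begin{proof}
We have $t=\frac1p=\frac d{q+1}$. By \eqref{eq:levels} and the paragraph following it, the shifted levels of $\g_n$ and $\g_m$ are $\frac1p$ and $-\frac1p$. By Lemma \ref{lem:conf}, $A\neq0$. So $A$ is a conformal extension of $\LL0p\otimes\LL0{-p}$. By Theorem \ref{thm:equiv}, $A=\Phi(B)$ for a supercommutative algebra $B$.

The top of $\LL0p\otimes\LL\mu{-p}$ has conformal weight $-\frac p2(\mu|\mu+2\varrho)$, which is negative for $\mu\neq0$. The weights of $A$ are nonnegative, and $A_0=\C\mathbf1$. So the only $G_n$-invariant affine primaries in $A$ are the multiples of $\mathbf1$. This means that $B^{G_n}=\C$.

By Proposition \ref{prop:ss}, $A$ is the direct sum of its affine primaries and $\widehat\fk_{<0}A$. Each $G_n$-invariant generator of weight at least two therefore lies in $\widehat\fk_{<0}A$. By induction on the weight, $A$ is generated by the currents and $E$. So $B$ is generated by the submodule that corresponds to $E$. This submodule is even, because $E$ and the corresponding summands of $\cV$ are even. We obtain a surjection $\phi\colon\cO(E)\to B$.

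By Corollary \ref{cor:nonzero}, $y_{(q)}x$ is a nonzero multiple of $\mathbf1$. Since $Y_A$ is $Y_{\cV}$ tensored with the product of $B$, some $K$-invariant quadratic form has nonzero image under $\phi$. Lemma \ref{lem:stiefel} gives $B\cong\cO(K/H)$. Hence $A\cong\cV^H=\cM_0$, which is simple.
\end{proof}

\subsection{Uniqueness}

\begin{cor}\label{cor:unique}
Theorem \ref{thm:B}(3) holds.
\end{cor}

\begin{proof}
Write the extension as $\Phi(B)$, with $B$ supercommutative and without nontrivial $K$-stable ideals. The odd part of $B$ generates a nil ideal, so it is zero. As a $K$-module $B\cong\cO(K/H)$. Thus $B^{G_n}=\C$. Each simple summand of $E^*$ has a one-dimensional space of $H$-invariants, so it occurs exactly once in $B$.

Multiplication followed by the projection to $B^K=\C$ is an invariant form on $B$. Its radical is a proper $K$-stable ideal, hence zero. Since $E^*$ is self-dual, the form is nondegenerate on it. Lemma \ref{lem:stiefel} gives $\cO(K/H)\subset B$. The multiplicities are finite and equal, so this is an equality.
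\end{proof}

\subsection{The other block sizes}\label{sec:sharp}

\begin{proof}[Proof of Theorem \ref{thm:C}]
The factor $M(1)$ plays no role. Here $t=\frac d{q+1}$, so the embedding is conformal by Lemma \ref{lem:conf}. If $d\mid q+1$, complete reducibility follows from Theorem \ref{thm:W}.

Otherwise $t=\frac uv$ in lowest terms with $u\geq2$. Since $qt<n$, Proposition \ref{prop:theta} and \eqref{eq:rad} show that $x^u\neq0$ in $\cW_k$. Suppose that $\cW_k$ is completely reducible. Then it is also completely reducible over $\widehat{\fsl}_m$, whose shifted level is $-t$.

Let $\varpi$ be the highest weight of $(\C^m)^*$. For $j\leq u$ the highest weight vector $x^j$ generates a simple $\widehat{\fsl}_m$-module $L(j\varpi)$. Compose $Y$ with a graded projection onto the summand generated by $x^u=x_{(-1)}x^{u-1}$. This gives a nonzero morphism
\[
L(\varpi)\boxtimes L((u-1)\varpi)\longrightarrow L(u\varpi)
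\]
in the Kazhdan--Lusztig tensor category. In type $A$ and at negative shifted level $-t$, this category is tensor equivalent to the finite-dimensional modules of Lusztig's quantum group at $\zeta=e^{\pi i/t}$, with simple modules matched by their highest weights \cite{KL}. We regard the morphism as a map of quantum group modules.

Let $\alpha$ be the simple root with $\varpi(\alpha^\vee)=1$. Since $\zeta^2$ has order $u\geq2$, we have $[u]_\zeta=0$. So $u\varpi-\alpha$ is not a weight of the target. If $a$ and $a'$ are the highest weight vectors of the two factors, the morphism therefore kills $F_\alpha a\otimes a'$. Applying $E_\alpha$ shows that it kills $a\otimes a'$. Its image then misses the highest weight of the simple target, so it is zero. This is a contradiction.
\end{proof}

\end{document}
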